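\documentclass{amsart}

\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{question}[lemma]{Question}

\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\depth}{\operatorname{depth}}
\newcommand{\edim}{\operatorname{edim}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\hdeg}{\operatorname{hdeg}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\hh}{\operatorname{H}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
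\newcommand{\kos}[2]{\operatorname{K}[#1;#2]}
\newcommand{\length}{\operatorname{length}}
\newcommand{\lol}{\ell\ell}
\newcommand{\lotimes}{\otimes^{\mathbf L}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\sfC}{\mathsf C}
\newcommand{\sfD}{\mathsf D}
\newcommand{\bsx}{\boldsymbol{x}}
\newcommand{\bsy}{\boldsymbol{y}}
\newcommand{\bsz}{\boldsymbol{z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\vf}{\varphi}

\begin{document}

\title[Rigidity of Tor and the Frobenius endomorphism]{Rigidity of Tor and low iterates of \\ the Frobenius endomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
It is proved that over a local ring $R$ containing a field, a nonzero module whose Loewy length is at most a third of the order of $R$ detects finite projective dimension through the vanishing of a single Tor. This result and a deformation argument yield Frobenius tests for finite flat dimension that use $\dim R+1$ consecutive Tor modules and an iterate that need not grow with the multiplicity. For example, in characteristic $p$ the first iterate suffices for Gorenstein rings of codimension three with at most $p$ equations, and for all compressed Artinian Gorenstein rings when $p\ge 7$. A question of Dailey, Iyengar, and Marley on homotopical Loewy lengths is also settled: the answer is positive for all local rings and all excellent rings, and negative in general.
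\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a commutative Noetherian local ring of prime characteristic $p$, and $f\colon R\to R$ its Frobenius endomorphism. Since Kunz~\cite{Ku} characterized regularity by the flatness of $f$, the modules ${}^{f^{e}}\!R$ obtained by restricting scalars along $f^e$ have served as substitutes for the residue field in homological tests. The starting point of this paper is the following instance of that principle.

\medskip

\emph{For each finitely generated $R$-module $M$ the conditions below are equivalent:
\begin{enumerate}[\quad\rm(1)]
\item $M$ has finite flat dimension.
\item $\Tor_i^R(M,{}^{f^{e}}\!R)=0$ whenever $i\ge1$ and $e\ge 1$.
\item $\Tor_i^R(M,{}^{f^{e}}\!R)=0$ for $\dim R+1$ consecutive $i\ge 1$ and one $e$ that is large enough in terms of $R$.
\end{enumerate}
}

\medskip

This combines work of Peskine and Szpiro~\cite{PS}, Herzog~\cite{He}, and Koh and Lee~\cite{KL}. Dailey, Iyengar, and Marley~\cite{DIM} treated complexes whose homology need not be finitely generated. Their requirement on $e$ is $p^e\ge c(R)$, where $c(R)$ is the least homotopical Loewy length of a Koszul complex on a system of parameters; see Section~\ref{sec:loewy}. For a Cohen-Macaulay ring, $c(R)$ is the least Loewy length of a quotient by a parameter ideal.

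Over complete intersections every $e$ works, and one Tor is enough; this is due to Avramov and Miller~\cite{AM}, see also Dutta~\cite{Du} and Funk and Marley~\cite{FM}. Over general rings of positive dimension one Tor is not enough~\cite{DLM}. Ballard, Iyengar, Lank, Mukhopadhyay, and Pollitz~\cite{BILMP} obtain a bound on $e$ that involves only the codepth of $R$, but the resulting test uses $\edim R+1$ Tor modules.

In this work we keep the number $\dim R+1$ and show that $p^e$ can be far smaller than $c(R)$. The \emph{order} of $R$, denoted $\ord R$, is the least order of an equation in a minimal Cohen presentation of $\widehat R$; it is infinite when $R$ is regular. A \emph{deformation} of $\widehat R$ is a local ring $S$ such that $\widehat R\cong S/(\bsz)$ for some $S$-regular sequence $\bsz$.

\begin{theorem}
\label{th:main}
Let $(R,\fm,k)$ be a local ring of prime characteristic $p$, and $e$ a positive integer for which one of the following conditions holds:
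\begin{enumerate}[\quad\rm(a)]
\item $p^e\cdot\lceil (\ord R)/3\rceil\ge c(R)$.
\item $p^e>c(S)$ for some deformation $S$ of $\widehat R$.
\end{enumerate}
Let $M$ be an $R$-complex with bounded homology and $t$ an integer such that
\begin{equation}
\label{eq:van}
\Tor_i^R(M,{}^{f^{e}}\!R)=0\quad\text{for}\quad t\le i\le t+\dim R\,.
\end{equation}
Then $\Tor^R_{t+\dim R}(M,k)=0$.

If also $t\ge\sup\hh_*(M)$, then $M$ has finite flat dimension, provided that $\hh_*(M)$ is finitely generated or that each localization $R_\fp$ satisfies \emph{(a)} or \emph{(b)}.
\end{theorem}

In each of the families below the multiplicity is unbounded for fixed $p$ and $e$.

\begin{corollary}
\label{co:main}
Let $(R,\fm,k)$ be a local ring of prime characteristic $p$ and $M$ an $R$-complex with bounded homology. Assume \eqref{eq:van} holds for some $e\ge1$ and some $t\ge\sup\hh_*(M)$. Then $M$ has finite flat dimension in each of the following cases.
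\begin{enumerate}[\quad\rm(1)]
\item $R=Q/I$, where $Q$ is a regular local ring, $I$ is perfect of height two or Gorenstein of height three, and $I$ is generated by at most $p^e$ elements.
\item $R$ is Artinian with $\fm^{2\ord R}=0$, and $p^e\ge 7$.
\item $R$ is the local ring at the origin of $k[x_1,\dots,x_n]/I$, where $I$ has height $h\ge1$ and is generated by forms with degrees between $a\ge 1$ and $b$; either $\hh_*(M)$ is finitely generated or $R$ is an isolated singularity; and
\[
p^{e-\varepsilon}\ge 3hb/a\,,
\]
where $\varepsilon\ge0$ is the least integer with $p^\varepsilon>\dim R-\depth R$.
\end{enumerate}
\end{corollary}

Case (2) includes every compressed Artinian Gorenstein ring, because the order of such a ring exceeds half its socle degree. Thus over these rings, for $p\ge7$, a module $M$ is free as soon as $\Tor_i^R(M,{}^{f}\!R)=0$ for one $i\ge1$. In case (3), for a Cohen-Macaulay ring defined by forms of one degree, $e=1$ works once $p\ge3h$, whatever that degree is.

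The argument in \cite{DIM} splits $k$ off a Koszul complex. In the range of Theorem~\ref{th:main} no such summand need exist; see Remark~\ref{re:nosummand}. The key to (a) is that $k$ is nevertheless a summand of an iterated \emph{self-extension}. This has nothing to do with the Frobenius endomorphism. It leads to the next result, which carries the finite length case of Auslander's rigidity theorem~\cite{Au} from regular rings to singular ones. The version for complexes is Theorem~\ref{th:closure}.

\begin{theorem}
\label{th:rigid}
Let $(R,\fm,k)$ be a local ring containing a field, and $N$ a nonzero $R$-module with $\fm^lN=0$ for some integer $l\le\lceil(\ord R)/3\rceil$. If $M$ is a finitely generated $R$-module with $\Tor_i^R(M,N)=0$ for some $i\ge1$, then the projective dimension of $M$ is less than $i$.
\end{theorem}

To treat modules that are not finitely generated one needs to control every localization of $R$. For this reason it is asked in \cite[Section 2]{DIM} whether the numbers $c(R_\fp)$ are bounded for each Noetherian ring $R$. A bound is given there for Cohen-Macaulay local rings with infinite residue field. We answer the question as follows.

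\begin{theorem}
\label{th:uniform}
The number $\sup\{c(R_\fp)\mid\fp\in\Spec R\}$ is finite when $R$ is local, and also when $R$ is excellent. It is infinite for some Noetherian domains of dimension one.
\end{theorem}

In particular, over any local ring of characteristic $p$, condition (a) holds at all primes at once for large $e$. That some single iterate tests all complexes had been shown by Avramov and Iyengar by other means, as reported in \cite{DIM}.

Theorems~\ref{th:rigid}, \ref{th:uniform}, and \ref{th:main} are proved in Sections~\ref{sec:loewy}, \ref{sec:local}, and \ref{sec:proof}, respectively. We do not obtain a bound on $e$ that is valid for all rings and depends only on the embedding dimension; see Question~\ref{qu:edim}.

\section{Homotopical Loewy length}
\label{sec:loewy}

This section contains the two results behind conditions (a) and (b). Neither needs positive characteristic. Local rings are commutative and Noetherian, and $(R,\fm,k)$ denotes such a ring. Complexes are graded homologically, $\Sigma$ is the suspension, and $\simeq$ marks isomorphisms in the derived category $\sfD(R)$. The Koszul complex on a sequence $\bsx$ with coefficients in $M$ is written $\kos{\bsx}M$.

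For an $R$-complex $N$, let $\lol_R(N)$ be the infimum of the integers $l\ge0$ with $\fm^lN=0$. The \emph{homotopical Loewy length} of $N$, from \cite[6.2]{AIM}, and the invariant $c(R)$, from \cite{DIM}, are
\begin{align*}
\lol_{\sfD(R)}(N)&:=\inf\{\lol_R(V)\mid V\simeq N\}\,,\\
c(R)&:=\inf\{\lol_{\sfD(R)}\kos{\bsx}R\mid \text{$\bsx$ is a system of parameters of $R$}\}\,.
\end{align*}
The number $c(R)$ is finite by \cite[Proposition 2.1]{DIM}.

Call a class $\sfC$ of $R$-complexes \emph{closed} if it is closed under isomorphisms in $\sfD(R)$ and under direct summands, and it contains the middle term of any short exact sequence of complexes whose outer terms it contains. For each complex $M$ and integer $i$, the complexes $N$ with $\Tor_i^R(M,N)=0$ form a closed class. Note that closed classes need not be stable under suspension.

\begin{theorem}
\label{th:closure}
Assume $R$ contains a field. Let $N$ be an $R$-complex whose homotopical Loewy length is finite and at most $\lceil(\ord R)/3\rceil$. Each closed class that contains $N$ contains $\Sigma^jk$ for every $j$ with $\hh_j(N)\ne0$.
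\end{theorem}

The proof replaces the action of one variable at a time by zero. The complexes $V_{u^m}$ appearing in it are infinitesimal translates of $V$, and so are truncated forms of the reduction to the diagonal used in \cite{Au}. The sequence \eqref{eq:key} is modeled on a familiar one for cyclic modules over a principal ideal domain. For earlier work on extension-closed classes of modules, see Takahashi~\cite{Ta}.

\begin{proof}
We may assume $\hh_*(N)\ne0$. Set $l:=\lol_{\sfD(R)}(N)$ and $s:=3l-2$, so that $1\le l\le s\le\ord R$. Let $P:=k[x_1,\dots,x_n]$ with $n=\edim R$, and $\fn:=(x_1,\dots,x_n)$. Cohen's structure theorem provides an isomorphism
\[
R/\fm^s\cong P/\fn^s\,.
\]
Through it we identify $P$-complexes annihilated by $\fn^s$ with $R$-complexes annihilated by $\fm^s$. Let $\sfC$ be a closed class containing $N$.

\medskip

\emph{Claim.} Let $V$ be a $P$-complex in $\sfC$ with $\fn^lV=0$, and fix an index $i$. Let $V'$ be the $P$-complex with the same underlying complex of $k$-vector spaces, on which $x_i$ acts as zero and the other variables act as they do on $V$. Then $\fn^lV'=0$ and $V'$ is in $\sfC$.

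\medskip

The first assertion is clear. For the second, set $A:=P/\fn^l$, let $\xi\in A$ be the class of $x_i$, and let $y$ be an indeterminate. Let $\psi\colon P\to A[y]$ be the map of $k$-algebras that sends $x_i$ to $y$ and each other variable to its class in $A$. Monic polynomials act injectively on the complex $V[y]:=A[y]\otimes_AV$. For each monic $g\in A[y]$ set
\[
V_g:=V[y]/gV[y]\,,\quad\text{viewed as a $P$-complex via $\psi$.}
\]
With $u:=y-\xi$ there are isomorphisms of $P$-complexes $V_u\cong V$ and $V_y\cong V'$.

One has $\psi(\fn)\subseteq\fn A[y]+uA[y]$ and $\fn^lA=0$, whence
\begin{equation}
\label{eq:ann}
\psi(\fn^{l+m-1})\subseteq u^mA[y]\quad\text{for each $m\ge1$.}
\end{equation}
As $2l-1\le s$, the $V_{u^m}$ with $1\le m\le l$ are $R$-complexes. The exact sequences
\[
0\lra V_u\xrightarrow{\ u^m\ }V_{u^{m+1}}\lra V_{u^m}\lra0
\]
then show that $V_g$ is in $\sfC$, where $g:=u^l$.

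The constant term of $g$ is $(-\xi)^l=0$, so $g=yh$ with $h$ monic. Consider
\begin{equation}
\label{eq:key}
0\lra V_g\xrightarrow{\ v\mapsto(v,\,hv)\ }V_y\oplus V_{gh}\xrightarrow{\ (v,w)\mapsto hv-w\ }V_g\lra0\,.
\end{equation}
The maps are well defined and their composite is zero. The first is injective, since $h$ acts injectively on $V[y]$, and the second is surjective. If $hv-w=gv_1$ in $V[y]$, then $w=h(v-yv_1)$, so $(v,w)$ is the image of $v-yv_1$. Thus \eqref{eq:key} is exact.

By \eqref{eq:ann} with $m=2l$ one has
\[
y\,\psi(\fn^s)\subseteq\psi(\fn^{3l-1})\subseteq g^2A[y]=y\,gh\,A[y]\,.
\]
Cancelling $y$ shows that $\fn^s$ annihilates $V_{gh}$. Therefore \eqref{eq:key} is a sequence of $R$-complexes. Its middle term is in $\sfC$, and hence so is the summand $V_y$. This proves the claim.

\medskip

Choose $V\simeq N$ with $\fm^lV=0$ and apply the claim for $i=1,\dots,n$ in turn. The outcome is a complex in $\sfC$ that is annihilated by $\fm$ and has the same underlying complex of $k$-vector spaces as $V$. It has $\Sigma^jk$ as a direct summand whenever $\hh_j(V)\ne0$.
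\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rigid}]
Theorem~\ref{th:closure} gives $\Tor_i^R(M,k)=0$, so the minimal free resolution of $M$ is zero in degree $i$.
\end{proof}

\begin{remark}
Up to the factor $3$, the bound in Theorem~\ref{th:rigid} is the best possible. Indeed, for $s\ge2$ the ring $R=k[x,y]/(x^s,y^s)$ has order $s$, and $N=R/(y)$ has Loewy length $s$. The module $M=R/(x)$ has infinite projective dimension, and yet $\Tor_i^R(M,N)=0$ for all $i\ge1$.
\end{remark}

The next result moves a vanishing of Tor to a Koszul complex over a deformation. It draws on the lifting arguments for complete intersections in \cite{AM,Du}, and on the splitting of liftable modules in \cite{ADS}. We write $\bsz^q$ for the sequence of $q$th powers of the members of $\bsz$.

\begin{proposition}
\label{pr:deform}
Let $S$ be a local ring containing a field, $\bsz=z_1,\dots,z_r$ an $S$-regular sequence, and $q\ge2$ an integer. Set
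\[
R:=S/(\bsz)\,,\qquad T:=S/(\bsz^q)\,,\qquad d:=\dim R\,.
\]
Let $W$ be an $S$-complex annihilated by $(\bsz^{q-1})$, such that $W\simeq\kos{\bsx}S$ in $\sfD(S)$ for some system of parameters $\bsx$ of $S$.

If $Y$ is a $T$-complex whose homology is bounded below, and $\Tor_i^T(Y,R)=0$ for $t\le i\le t+d$, then $\Tor^T_{t+d}(Y,W)=0$.
\end{proposition}

\begin{proof}
Let $F\subseteq S$ be a field, and make $S$ an algebra over $F[Z_1,\dots,Z_r]$ via $Z_i\mapsto z_i$. Since $\bsz$ is regular, $S$ is Tor-independent of each module of finite length supported at the origin. Consequently $T$ and $S/(\bsz^{q-1})$ have finite filtrations with subquotients $R$. Moreover, with $\Lambda:=F[Z_1,\dots,Z_r]/(Z_1^q,\dots,Z_r^q)$ one has $T\lotimes_\Lambda F\simeq R$.

We may assume $Y$ is a bounded below complex of free $T$-modules. The filtration on $T$ yields $\hh_i(Y)=0$ for $t\le i\le t+d$. Let $C$ be the cokernel of $Y_t\to Y_{t-1}$. The kernel of the surjection $Y_{\ge t-1}\to\Sigma^{t-1}C$ has homology only in degrees above $t+d$. Thus for each $T$-complex $U$ with no homology in negative degrees,
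\begin{equation}
\label{eq:trunc}
\hh_i(Y_{\ge t-1}\otimes_TU)\cong\Tor^T_{i-t+1}(C,U)\quad\text{for $i\le t+d$.}
\end{equation}
Taking $U=R$ and $i=t$ gives $\Tor_1^\Lambda(C,F)\cong\Tor_1^T(C,R)=0$. As $\Lambda$ is Artinian and local, $C$ is free over $\Lambda$. Hence $C\lotimes_TR\simeq C/\bsz C$.

View $A:=\kos{\bsz^q}S$ and $B:=\kos{\bsz}S$ as DG algebras; they resolve $T$ and $R$. Let $A\to B$ be the morphism sending the $i$th exterior generator of $A$ to $z_i^{q-1}$ times that of $B$. Choose a semifree resolution $G$ of $C$ over $A$. Then $G\otimes_AT$ is a semifree resolution of $C$ over $T$. Also $G\otimes_AB$ is semifree over $S$, and
\[
G\otimes_AB\simeq G\otimes_AR\simeq C\lotimes_TR\simeq C/\bsz C\,.
\]
Since $(\bsz^{q-1})W=0$, the action of $A$ on $B\otimes_SW$ factors through $T$. Setting $X:=(G\otimes_AT)\otimes_TW$, which represents $C\lotimes_TW$, one obtains
\[
\kos{\bsx}{C/\bsz C}\simeq(G\otimes_AB)\otimes_SW\cong(G\otimes_AT)\otimes_T(B\otimes_SW)\cong\kos{\bsz}X\,.
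\]
The sequence $\bsx$ has $d+r$ members, so $\kos{\bsz}X$ has no homology above degree $d+r$. By the filtration on $S/(\bsz^{q-1})$, the same is true of $\kos{\bsz^{q-1}}X$. The latter complex has $\Sigma^rX$ as a direct summand, because $(\bsz^{q-1})X=0$. Therefore $\Tor^T_{d+1}(C,W)=0$, and \eqref{eq:trunc} yields $\hh_{t+d}(Y_{\ge t-1}\otimes_TW)=0$.

It remains to see that $\hh_{t+d}(Y_{\le t-2}\otimes_TW)=0$. This holds because
\[
\sup\hh_*(W)=\dim S-\depth S=\dim R-\depth R\le d\,.\qedhere
\]
\end{proof}

\section{Localization}
\label{sec:local}

In this section we prove Theorem~\ref{th:uniform}. A local ring can have badly behaved formal fibers, so we bound $c(R_\fp)$ by means of an invariant that descends along flat maps.

Let $A$ be a quotient of a Gorenstein local ring $Q$, and $L$ a finitely generated $A$-module of dimension $m$ and multiplicity $e(L)$. Set $D^j(L):=\Ext_Q^{\dim Q-j}(L,Q)$. This module has dimension at most $j$, and its Matlis dual is the $j$th local cohomology module of $L$. The \emph{homological degree} of Vasconcelos~\cite{Va} is the length of $L$ when $m\le0$, and otherwise is given by
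\begin{equation}
\label{eq:hdeg}
\hdeg L:=e(L)+\sum_{j=0}^{m-1}\binom{m-1}{j}\hdeg D^j(L)\,.
\end{equation}
It is unchanged by completion.

\begin{remark}
\label{re:known}
We use three known results. Here $(A,\fm)$ is a local ring of dimension $d$.
\begin{enumerate}[\quad\rm(1)]
\item For each $\fm$-primary ideal $J$ one has $e(J;A)\le d!\,e(A)\length(A/J)$; this is Lech's inequality \cite[Theorem 3]{Le}.
\item If $A$ is a complete domain, then $e(A_\fp)\le e(A)$ for each prime $\fp$; see \cite[(40.1)]{Na}.
\item If $A$ is complete with infinite residue field, then the Castelnuovo-Mumford regularity of $\gr_\fm(A)$ is bounded by a function of $d$ and $\hdeg A$. This is clear for $d=0$, and is the main theorem of Rossi, Trung, and Valla~\cite{RTV} otherwise.
\end{enumerate}
\end{remark}

\begin{lemma}
\label{le:reg}
If $(A,\fm,k)$ is a local ring with $k$ infinite, then
\[
c(A)\le\reg\gr_\fm(A)+\dim A+1\,.
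\]
\end{lemma}

\begin{proof}
Write $G:=\gr_\fm(A)$ and let $r$ be the number on the right. Choose a system of parameters $\bsx$ of $A$ whose initial forms $\bsx^*$ are a linear system of parameters of $G$. Filter $K:=\kos{\bsx}A$ by the subcomplexes $C^j$ with $C^j_i=\fm^{j-i}K_i$. The homology of $C^j/C^{j+1}$ is $\Tor_*^{k[\bsx^*]}(G,k)_j$, which is zero for $j\ge r$. Hence each cycle of $C^r$ lies in $\partial(C^r)+C^j$ for all $j\ge r$, and so is in $\partial(C^r)$ by Krull's intersection theorem. Thus $K\simeq K/C^r$, and $\fm^r$ annihilates $K/C^r$.
\end{proof}

\begin{lemma}
\label{le:descent}
If $(A,\fm,k)\to(B,\fn)$ is a flat local homomorphism of complete local rings of the same dimension $d$, then $\hdeg A\le d!\hdeg B$.
\end{lemma}

\begin{proof}
Set $\lambda:=\length_B(B/\fm B)$, which is finite. Let $\mathcal F$ be the class of finitely generated $B$-modules $\Omega$ that are flat over $A$ and satisfy $\length_B(\Omega/\fm\Omega)=\lambda$. It contains $B$. We prove by induction on $\dim L$ that
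\[
\hdeg_AL\le d!\hdeg_B(L\otimes_A\Omega)
\]
for each nonzero finitely generated $A$-module $L$ and each $\Omega$ in $\mathcal F$.

The functor $-\otimes_A\Omega$ multiplies lengths by $\lambda$. Hence $L$ and $L\otimes_A\Omega$ have the same dimension, and the equality below holds:
\[
\lambda\,e_A(L)=e(\fm B;L\otimes_A\Omega)\le d!\,\lambda\,e_B(L\otimes_A\Omega)\,.
\]
The inequality comes from the associativity formula and Remark~\ref{re:known}(1), applied to the rings $B/\fq$ for $\fq$ prime. This settles the case of dimension zero. In view of \eqref{eq:hdeg}, it now suffices to find an $\Omega'$ in $\mathcal F$ with
\[
D^j(L\otimes_A\Omega)\cong D^j(L)\otimes_A\Omega'\quad\text{for all $j$.}
\]

Let $E$ be the injective hull of $k$ over $A$, and write $(-)^\vee$ for Matlis duality over $B$. The $B$-module $E\otimes_A\Omega$ is Artinian: it is $\fm$-power torsion, and the submodule annihilated by $\fm$ is $\Omega/\fm\Omega$. Thus $\Omega':=(E\otimes_A\Omega)^\vee$ is finitely generated. For finitely generated $A$-modules $U$ there are natural isomorphisms
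\[
U\otimes_A\Omega'\cong\Hom_A(U,E\otimes_A\Omega)^\vee\cong(\Hom_A(U,E)\otimes_A\Omega)^\vee\,.
\]
The last term is exact in $U$, so $\Omega'$ is flat over $A$. Taking $U=k$ shows that $\Omega'$ is in $\mathcal F$. Taking $U=D^j(L)$ gives the required isomorphism, since
\[
\Hom_A(D^j(L),E)\otimes_A\Omega\cong\hh^j_\fm(L)\otimes_A\Omega\cong\hh^j_\fn(L\otimes_A\Omega)\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:uniform}]
Suppose first that $(R,\fm)$ is local of dimension $d$, and write $\widehat R=Q/I$ with $Q$ a complete regular local ring. Let $\mathcal M$ be the finite set of modules obtained from $\widehat R$ by applying at most $d$ functors of the form $\Ext^i_Q(-,Q)$, where $0\le i\le\dim Q$. These functors commute with localization. So by \eqref{eq:hdeg}, for each prime $\fq$ of $\widehat R$ the number $\hdeg\widehat R_\fq$ is a sum of multiplicities $e(L_\fq)$ with $L$ in $\mathcal M$, and the number of summands is bounded in terms of $d$. Taking prime filtrations of the modules in $\mathcal M$ and using Remark~\ref{re:known}(2), one finds a bound on $\hdeg\widehat R_\fq$ that is independent of $\fq$.

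Let $\fp\ne\fm$ be a prime of $R$. Its residue field is infinite, as $R/\fp$ is a domain that is not a field. Pick a prime $\fq$ minimal over $\fp\widehat R$. The map $R_\fp\to\widehat R_\fq$ is flat and local, and the two rings have the same dimension. Lemma~\ref{le:descent} therefore bounds the homological degree of the completion of $R_\fp$, independently of $\fp$. Remark~\ref{re:known}(3) and Lemma~\ref{le:reg} turn this into a bound on $c(R_\fp)$. The one remaining value, $c(R)$, is finite.

\medskip

Suppose next that $R$ is excellent. By Noetherian induction, it is enough to show that for each prime $\fq$ the numbers $c(R_\fp)$ are bounded on a nonempty open subset of $V(\fq)$. Choose a sequence $\bsy$ in $\fq$ that is a system of parameters of $R_\fq$, and set $K:=\kos{\bsy}R$. By \cite{EF}, for some $r\ge1$ the subcomplex $C$ of $K$ with $C_i=(\bsy)^{r-i}K_i$ becomes acyclic over $R_\fq$. Set $V:=K/C$. After inverting an element outside $\fq$ we may assume that
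\begin{enumerate}[\quad\rm(i)]
\item $C$ is acyclic, and $\fq^lV=0$ for some integer $l$;
\item $R/\fq$ is regular, and each $\fq^jV_i/\fq^{j+1}V_i$ is free over $R/\fq$.
\end{enumerate}
Given a prime $\fp\supseteq\fq$, lift a regular system of parameters of $(R/\fq)_\fp$ to a sequence $\bsz$ in $R_\fp$. By (ii), the Koszul homology of $\bsz$ on each $(V_i)_\fp$ is zero in positive degrees, so
\[
\kos{\bsy,\bsz}{R_\fp}\simeq\kos{\bsz}{V_\fp}\simeq V_\fp/\bsz V_\fp\,.
\]
The complex on the right is annihilated by $\fp^l$. In particular, $(\bsy,\bsz)$ is primary to $\fp R_\fp$. The sequence $\bsy,\bsz$ has $\dim R_\fq+\dim(R/\fq)_\fp\le\dim R_\fp$ members, so it is a system of parameters. Hence $c(R_\fp)\le l$.

\medskip

For the last assertion fix a field $k$, and for $n\ge2$ set
\[
A_n:=k[u_n,v_n]/(u_n^n-v_n^{n+1})\,.
\]
These algebras are geometrically integral. Let $R$ be the localization of $\bigotimes_nA_n$ at the complement of the union of the prime ideals $(u_n,v_n)$. By Hochster~\cite[Proposition 1]{Ho}, the ring $R$ is a Noetherian domain with maximal ideals $\fp_n=(u_n,v_n)R$, and $R_{\fp_n}$ is the local ring at the origin of $L_n\otimes_kA_n$ for some field $L_n$. Thus $\dim R=1$ and $R_{\fp_n}=Q/(g)$, where $(Q,\fn)$ is regular of dimension two and $g\in\fn^n$. No ideal $(g,x)$ with $x\in\fn$ contains $\fn^{n-1}$, for otherwise $Q/(x)$ would be Artinian by Nakayama's lemma. Therefore $c(R_{\fp_n})\ge n$.
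\end{proof}

\section{Finite flat dimension}
\label{sec:proof}

We now prove Theorem~\ref{th:main} and Corollary~\ref{co:main}. In this section $(R,\fm,k)$ is a local ring of prime characteristic $p$ and dimension $d$, and $M$ is an $R$-complex with bounded homology. Restriction of scalars along a ring homomorphism $\vf$ is indicated by a left superscript $\vf$.

\begin{remark}
\label{re:fd}
Let $t\ge\sup\hh_*(M)$. If $\hh_*(M)$ is finitely generated and $\Tor^R_{t+d}(M,k)=0$, then the minimal free resolution of $M$ is bounded. For arbitrary $M$, the flat dimension is finite provided
\[
\Tor^{R_\fp}_{t+d}(M_\fp,k(\fp))=0\quad\text{for every $\fp\in\Spec R$;}
\]
this is \cite[Theorem 4.1]{CIM}.
\end{remark}

\begin{remark}
\label{re:basechange}
Let $R\to R'$ be a flat homomorphism and set $M':=R'\otimes_RM$. Then
\[
\Tor^{R'}_i(M',{}^{f^{e}}\!R')\cong\Tor_i^R(M,{}^{f^{e}}\!R)\otimes_RR'\,,
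\]
where $R$ acts on the last Tor module through the target of $f^e$. So the vanishing in \eqref{eq:van} passes to localizations. Moreover, to deduce $\Tor^R_{t+d}(M,k)=0$ from \eqref{eq:van}, one may replace $R$ by a flat local extension with maximal ideal $\fm R'$. In particular, one may complete $R$ and enlarge its residue field.
\end{remark}

\begin{lemma}
\label{le:test}
Let $\bsx$ be a system of parameters of $R$ such that
\[
\lol_{\sfD(R)}\big({}^{f^{e}}\!\kos{\bsx}R\big)\le\lceil(\ord R)/3\rceil\,.
\]
If \eqref{eq:van} holds, then $\Tor^R_{t+d}(M,k)=0$.
\end{lemma}

\begin{proof}
The complex $N:={}^{f^{e}}\!\kos{\bsx}R$ consists of direct sums of copies of ${}^{f^{e}}\!R$ in degrees $0,\dots,d$. Hence \eqref{eq:van} implies $\Tor^R_{t+d}(M,N)=0$. The homotopical Loewy length of $N$ is finite, as that of $\kos{\bsx}R$ is, and $\hh_0(N)\ne0$. Now apply Theorem~\ref{th:closure}.
\end{proof}

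\begin{proof}[Proof of Theorem~\ref{th:main}]
Set $q:=p^e$.

Assume (a) holds. Choose a system of parameters $\bsx$ and a complex $V\simeq\kos{\bsx}R$ annihilated by $\fm^{c(R)}$. Since $f^e(\fm^l)\subseteq\fm^{ql}$ for each $l$, one gets
\[
\lol_R({}^{f^{e}}V)\le\lceil c(R)/q\rceil\le\lceil(\ord R)/3\rceil\,.
\]
Lemma~\ref{le:test} gives $\Tor^R_{t+d}(M,k)=0$.

\medskip

Assume (b) holds. By Remark~\ref{re:basechange} we may suppose $R=S/(\bsz)$, where $\bsz$ is a regular sequence in the local ring $(S,\fn)$ and $c(S)\le q-1$. Choose a system of parameters $\bsx$ of $S$ and an $S$-complex $W\simeq\kos{\bsx}S$ with $\fn^{q-1}W=0$.

Set $T:=S/(\bsz^q)$. Taking $q$th powers defines a homomorphism $\vf\colon R\to T$ whose composite with the surjection $T\to R$ is $f^e$. For the $T$-complex $Y:=M\lotimes_R{}^\vf T$ one thus has
\[
\Tor_i^T(Y,R)\cong\Tor^R_i(M,{}^{f^{e}}\!R)=0\quad\text{for $t\le i\le t+d$.}
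\]
Proposition~\ref{pr:deform} yields $\Tor^R_{t+d}(M,{}^\vf W)\cong\Tor^T_{t+d}(Y,W)=0$. As $\vf(\fm)$ annihilates $W$ and $\hh_0(W)\ne0$, the $R$-complex ${}^\vf W$ has $k$ as a direct summand. Therefore $\Tor^R_{t+d}(M,k)=0$.

\medskip

Finally let $t\ge\sup\hh_*(M)$. When $\hh_*(M)$ is finitely generated, Remark~\ref{re:fd} completes the proof. When each $R_\fp$ satisfies (a) or (b), apply what has been proved to $M_\fp$, with $t+d-\dim R_\fp$ in place of $t$. This gives $\Tor^{R_\fp}_{t+d}(M_\fp,k(\fp))=0$ for each $\fp$, and Remark~\ref{re:fd} applies again.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:main}]
(1) The hypothesis on $R$ is inherited by its localizations. By Remark~\ref{re:fd}, it thus suffices to show that \eqref{eq:van} implies $\Tor^R_{t+d}(M,k)=0$. By Remark~\ref{re:basechange} we may assume $Q=k[\![\bsy]\!]$ with $k$ infinite. Let $m\le p^e$ be the minimal number of generators of $I$.

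The theorems of Hilbert-Burch and Buchsbaum-Eisenbud \cite[Sections 1.4 and 3.4]{BH} provide a matrix $\alpha$ with entries in the maximal ideal of $Q$. In height two, $\alpha$ has size $m\times(m-1)$ and $I$ is generated by its maximal minors. In height three, $\alpha$ is alternating of size $m\times m$ and $I$ is generated by its submaximal Pfaffians.

Let $X$ be a generic matrix of the same type and $J\subset k[\bsy,X]$ the corresponding ideal. The graded ring $k[\bsy,X]/J$ is Cohen-Macaulay, and $J$ has the same height as $I$. The standard resolutions show that this ring has regularity $m-2$ in the first case and $m-3$ in the second. Let $S$ be its completion at the origin. Factoring out a linear system of parameters gives $c(S)\le m-1<p^e$.

The quotient of $S$ by the elements $X_{ij}-\alpha_{ij}$, one for each variable in $X$, is $R$. Their number is $\dim S-\dim R$, so they form a regular sequence. Thus condition (b) of Theorem~\ref{th:main} holds.

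\medskip

(2) Here $\fm$ is the only prime, and $c(R)\le2\ord R\le p^e\lceil(\ord R)/3\rceil$. So condition (a) holds.

\medskip

(3) Regular local rings satisfy (a). Hence, by Theorem~\ref{th:main} and Remark~\ref{re:fd}, it is again enough to prove $\Tor^R_{t+d}(M,k)=0$, and we may assume $k$ is infinite.

Let $\bsx$ be a linear system of parameters and $K:=\kos{\bsx}R$. The Artinian ring $R/(\bsx)$ is a quotient of a polynomial ring in $h$ variables by forms of degree at most $b$. Its defining ideal contains a regular sequence of $h$ forms of degree $b$, so
\[
\lol_R(R/(\bsx))\le h(b-1)+1\le hb\,.
\]

We claim that ${}^{f^{\varepsilon}}\!K$ is isomorphic in $\sfD(R)$ to a complex of $R/(\bsx)$-modules. This is clear when $R$ is Cohen-Macaulay. In general we use \cite[Corollary 4.1.12]{BBST}: if $A$ is an animated $\mathbb F_p$-algebra with $\pi_i(A)=0$ for $i>j$, and $p^\varepsilon>j$, then the $\varepsilon$th iterate of its Frobenius endomorphism factors through $A\to\pi_0(A)$. The complex $K$ underlies an animated $R$-algebra with $\pi_0=R/(\bsx)$ and no homotopy above degree $\dim R-\depth R$. The claim follows, since the Frobenius endomorphism commutes with the map $R\to K$.

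As $\ord R\ge a$, one now obtains
\[
\lol_{\sfD(R)}({}^{f^{e}}\!K)\le\lceil hb/p^{e-\varepsilon}\rceil\le\lceil a/3\rceil\le\lceil(\ord R)/3\rceil\,.
\]
Lemma~\ref{le:test} finishes the proof.
\end{proof}

\begin{remark}
\label{re:nosummand}
Let $R$ be a standard graded Artinian Gorenstein algebra with embedding dimension $n$ and socle degree $s>2n(q-1)$, where $q=p^e$. The ideal $\fm^{[q]}:=f^e(\fm)R$ contains $\fm^{n(q-1)+1}$, so
\[
(0:\fm^{[q]})\subseteq(0:\fm^{n(q-1)+1})=\fm^{s-n(q-1)}\subseteq\fm^{[q]}\,.
\]
Thus $k$ is not a direct summand of ${}^{f^{e}}\!R$. When $R$ is compressed and $q\ge7$, Corollary~\ref{co:main}(2) applies all the same, however large $s$ is.
\end{remark}

Condition (a) is effective when the equations of $R$ have comparable orders, and condition (b) when they are specializations of generic ones. We have not been able to decide whether such restrictions are needed.

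\begin{question}
\label{qu:edim}
Is there a function $\beta$ such that \eqref{eq:van} implies $\Tor^R_{t+\dim R}(M,k)=0$ whenever $p^e\ge\beta(\edim R)$?
\end{question}

\end{document}
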